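\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

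\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Local Converse Theorem for $\RU_{2r+1}$ with bounded depth}
\newtheorem*{thmB}{Sharpness of the bounds}
\newtheorem*{thmC}{Theorem on the Luo--Stevens conjecture}
\numberwithin{equation}{section}

\title[A local converse theorem with twists of bounded depth]{A local converse theorem for $\RU_{2r+1}$ with twists of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a quadratic extension $E/F$ of $p$-adic fields. We show that an irreducible generic representation of $\RU_{2r+1}$ whose base change has depth $d$ is determined by its central character and its gamma factors twisted by the supercuspidal representations of $\GL_n(E)$, $n\le r$, of depth at most $D$. Here $D$ is $d$ rounded up to the nearest fraction with denominator at most $r$, with a restriction on the denominator if the residue field is $\BF_2$. Both the bound on the rank and the bound on the depth are sharp. The same converse theorem holds for $\GL_N$. It proves a conjecture of Luo and Stevens for most depths, and we show that the conjecture as stated fails for every $N\ge 3$. The proof uses Howe vectors whose level is the depth of the representation.
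\end{abstract}

\maketitle

\section*{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields, with $p$ arbitrary, and let $q$ be the size of the residue field of $E$. For an irreducible representation $\pi$ of the quasi-split unitary group $\RU_{2r+1}$, $r\ge1$, write $d(\pi)$ for the depth of its base change to $\GL_{2r+1}(E)$. The depths $d(\tau)$ of the supercuspidal representations $\tau$ of the groups $\GL_n(E)$ with $n\le r$ form the set
$$\cD_r=\{a/b\mid a,b\in\BZ,\ a\ge 0,\ 1\le b\le r\}.$$
Call $D\in\cD_r$ \emph{exceptional} if $q=2$ and the reduced denominator $b$ of $D$ satisfies $r/2<b<r$. Our main result is the following.

\begin{thmA}
Let $\pi,\pi_0$ be irreducible generic representations of $\RU_{2r+1}$ whose central characters agree, and let $D\in\cD_r$ be non-exceptional with $D\ge d(\pi)$. Suppose that
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi_0\times\tau,\psi)$$
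for every supercuspidal representation $\tau$ of $\GL_n(E)$ with $n\le r$ and $d(\tau)\le D$. Then $\pi\cong\pi_0$.
\end{thmA}

One can always take $D=\lceil r\,d(\pi)\rceil/r$, which is less than $d(\pi)+1/r$. If $q>2$ and $d(\pi)\in\cD_r$, one can take $D=d(\pi)$. Nothing is assumed about the depth of $\pi_0$. Up to unramified twist, only finitely many $\tau$ occur.

With twists of all depths, the theorem is due to Baruch \cite{Ba} for $r=1$ and to Zhang \cite{Zh} for supercuspidal $\pi,\pi_0$ and any $r$. Its extension to generic representations follows from the converse theorem for $\GL_N$ of Chai \cite{Ch} and Jacquet--Liu \cite{JLiu} by passing to Langlands parameters; see Matringe \cite{Ma}. The comparison of gamma factors needed for this is due to Cheng and Wang \cite{CW}.

As far as we know, the best general bound on the depth of the twists has been $2d(\pi)$, also for $\GL_N$. It comes from the stability theorem of Deligne and Henniart \cite{DH}; see the introduction of \cite{LS}. Our bound is the correct one, in the following sense.

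\begin{thmB}
For every $E/F$, and in each case below, there are non-isomorphic irreducible generic representations $\pi,\pi_0$ of $\RU_{2r+1}$, with equal central characters and with $d(\pi)=d(\pi_0)=d$, whose gamma factors agree for the stated supercuspidal representations $\tau$ of $\GL_n(E)$.
\begin{enumerate}
\item $d=m/(2r+1)$, with $m>0$ odd and $m\equiv2\pmod{2r+1}$: all $\tau$ with $n<r$, and all $\tau$ with $n=r$ and $d(\tau)\le d$.
\item $d\in\cD_r$ arbitrary: all $\tau$ with $d(\tau)\ne d$, for every $n$.
\item $q=2$, $r=4$, $d=5/3$: all $\tau$ with $n\le r$ and $d(\tau)\le d$.
\end{enumerate}
In $(1)$ and $(3)$, the representations $\pi$ and $\pi_0$ are supercuspidal.
\end{thmB}

By (1), the bound $r$ on the rank cannot be lowered even if all depths are allowed, and the rounding of $d(\pi)$ cannot be omitted. By (2), the bound $D$ cannot be lowered even if all ranks are allowed. By (3), some restriction is necessary when $q=2$. Sharpness of the rank was known for $\GL_N$ \cite{ALST,A} and for split classical groups \cite{AS}, under lower bounds on $p$. We take from these papers the idea of twisting the inducing datum of a supercuspidal representation by a character of small level.

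Luo and Stevens \cite[Conjecture 1.3]{LS} conjectured that a supercuspidal representation of $\GL_N(E)$ of depth $d$ is determined, among the supercuspidal representations with its central character, by the twists of rank at most $\lfloor N/2\rfloor$ and depth at most $d$. This was known in depth zero and for the simple, middle and $k$-middle supercuspidal representations \cite{LS,AHL}.

\begin{thmC}
Let $E$ be any $p$-adic field, let $N\ge2$, and write $d=m/M$ in lowest terms, so that $M\mid N$.
\begin{enumerate}
\item If $M<N$, the conjecture holds in depth $d$, except possibly when $q=2$ and $N=3M>3$. It fails for $q=2$, $N=9$, $d=5/3$.
\item If $M=N$, let $b$ be the least positive integer with $mb\equiv1\pmod N$. The conjecture fails in depth $d$ if $b>N/2$ and $m$ is odd. It holds in depth $d$ if $b\le N/2$ and $q\ge N!$.
\end{enumerate}
In all cases it becomes true when $d$ is replaced by any non-exceptional $D\in\cD_{\lfloor N/2\rfloor}$ with $D\ge d$.
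\end{thmC}

Taking $m=2N-1$, we see that the conjecture fails for every $E$ and every $N\ge3$. We do not decide whether rounding is needed in the cases left out of (1) and (2).

The argument takes place on $\GL_N$. The Howe vectors of \cite{Ba,Zh}, like Rodier's approximations to the Whittaker character \cite{Ro}, are taken at a sufficiently large level. We let the level vary through the rational numbers and lower it to the depth. At integral levels, groups of this kind appear in the geometric work of Raskin \cite{Ra}. The Howe vector then generates a representation of a compact group which stays irreducible on the mirabolic subgroup. Pa\v{s}k\=unas and Stevens \cite{PS} used the same phenomenon for simple types. We compare two such representations one filtration step at a time. The obstruction at each step is a polynomial of degree at most $N-2$, and each family of twists supplies a divisor of it.

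In $\S$1 we recall the gamma factors and the passage to Langlands parameters. In $\S$2 we construct the Howe vectors and outline the proof. The preparations occupy $\S$3, and the converse theorem is proved in $\S$4. The counterexamples are given in $\S$5. In $\S$6 we treat depths outside $\cD_r$ for which no rounding is needed.

\section*{Notation}

Let $\fo,\fp,\varpi,\BF_q$ be the ring of integers, the maximal ideal, a uniformizer and the residue field of $E$. The valuation with $\val(\varpi)=1$ is extended to an algebraic closure. When working with general linear groups or with the Weil group $W_E$, we take the character $\psi$ of $E$ to be trivial on $\fp$ but not on $\fo$. Supercuspidal representations are irreducible by convention.

Put $G_n=\GL_n(E)$. For a given $N$, let $G=G_N$ and $\fg=\Mat_{N\times N}(E)$. We write $e_1,\dots,e_N$ for the standard row vectors and $\be_{ij}$ for the matrix units. Let $Z$ be the center of $G$, let $U$ and $U^-$ be the upper and lower triangular unipotent subgroups, and let $B^-$ be the lower triangular Borel subgroup. Let $P=\{g\in G\mid e_Ng=e_N\}$ be the mirabolic subgroup. The upper triangular and strictly upper triangular matrices form $\fb$ and $\fu$. For $n<N$ we embed $G_n$ in the upper left corner of $G$ and put $U^{(n)}=U\cap G_n$.

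For $\xi\in\fg$, define the function
$$\psi_\xi(g)=\psi(\tr(\xi(g-1))),\qquad g\in G.$$
Put $f=\sum_i\be_{i+1,i}$. The restriction $\psi_U$ of $\psi_f$ to $U$ is the standard generic character. For $\fl\subset\fg$, we write $\fl^\perp$ for its annihilator under $(X,Y)\mapsto\psi(\tr XY)$. Thus $\fu^\perp=\fb$. For a monic $Q\in E[X]$ of degree $n$, the companion matrix $\eta_Q$ is the matrix of multiplication by $X$ on $E[X]/(Q)$ in the basis $1,X,\dots,X^{n-1}$.

\section{The local gamma factors}

\subsection{General linear groups}
We identify a supercuspidal representation $\tau$ of $G_n$ with the irreducible representation of $W_E$ given by the local Langlands correspondence. This preserves gamma factors of pairs and matches central characters with determinants. Moreover $d(\tau)=\sw(\tau)/n$, where $\sw$ is the Swan conductor; see \cite{ABPS}. The depth $d(\phi)$ of a semisimple representation $\phi$ of $W_E$ is the largest depth of its constituents. For irreducible $\sigma$ and $\tau$,
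\begin{equation}\label{eq:sw}
\sw(\sigma\otimes\tau)\le\dim\sigma\cdot\dim\tau\cdot\max\{d(\sigma),d(\tau)\},\quad\text{with equality if }d(\sigma)\ne d(\tau).
\end{equation}
If $\sigma$ is not an unramified twist of $\tau^\vee$, our normalization of $\psi$ gives
\begin{equation}\label{eq:mono}
\gamma(s,\sigma\otimes\tau,\psi)=c\,q^{-s\cdot\sw(\sigma\otimes\tau)}\quad\text{for a constant }c\ne0.
\end{equation}

\begin{thm}[\cite{Ch,JLiu}]\label{thm:JL}
Two supercuspidal representations of $G_N$, $N\ge2$, with equal central characters are isomorphic if their gamma factors agree for all supercuspidal $\tau$ of $G_n$ with $n\le\lfloor N/2\rfloor$.
\end{thm}

\subsection{The unitary group}
By \cite{Mok}, an irreducible representation $\pi$ of $\RU_{2r+1}$ has a Langlands parameter. By \cite[Theorem 8.1]{GGP}, such parameters correspond bijectively to conjugate-orthogonal representations of $W_E\times\SL_2(\mathbb C)$ of dimension $2r+1$. Let $\phi_\pi$ be the semisimple representation of $W_E$ obtained by composing with $w\mapsto(w,\diag(|w|^{1/2},|w|^{-1/2}))$. Then $d(\pi)=d(\phi_\pi)$. For large $p$, this is the Moy--Prasad depth of $\pi$ multiplied by the ramification index of $E/F$ \cite{Oi}.

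\begin{prop}\label{prop:U}
\begin{enumerate}
\item The central character of $\pi$ and $\det\phi_\pi$ determine each other.
\item For generic $\pi$ and supercuspidal $\tau$, the gamma factor $\gamma(s,\pi\times\tau,\psi)$ defined by the integrals of \cite{BAS} equals $\gamma(s,\phi_\pi\otimes\tau,\psi)$, up to a nonzero factor which depends on $\pi$ only through its central character.
\item A generic $\pi$ is determined by $\phi_\pi$.
\item Every conjugate-orthogonal representation $\phi$ of $W_E$ of dimension $2r+1$ with bounded image is $\phi_\pi$ for a generic tempered $\pi$. If $\phi$ is irreducible, then $\pi$ is supercuspidal.
\end{enumerate}
\end{prop}
\begin{proof}
These are known results. Parts (1) and (4) are standard properties of the correspondence \cite{Mok,Moe}, and (2) is \cite[Theorems 1.1 and 1.2]{CW}. For (3), the adjoint $L$-function of the parameter of a generic $\pi$ is holomorphic at $s=1$ \cite[Proposition B.1]{GI}. Such a parameter is determined by its semisimple part, by a result of Dat, Helm, Kurinczuk and Moss; see \cite[$\S$2.2]{Ma}. Finally, $\RU_{2r+1}$ has one conjugacy class of Whittaker data, so a packet has at most one generic member, by \cite{At} and the Langlands classification.
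\end{proof}

Changing $\psi$ multiplies $\gamma(s,\phi\otimes\tau,\psi)$ by a factor which depends on $\phi$ only through $\dim\phi$ and $\det\phi$. So the choice of $\psi$ does not affect our theorems.

\section{Howe vectors of small level}

\subsection{Filtrations}
For $y\in\BQ^N$ and $t\in\BQ$, let
$$\fg_{y,t}=\{X\in\fg\mid\val X_{ij}\ge t+y_i-y_j\text{ for all }i,j\},$$
and define $\fg_{y,t+}$ by strict inequalities. Then $\fg_{y,s}\fg_{y,t}\subset\fg_{y,s+t}$ and $\fg_{y,t}^\perp=\fg_{y,(-t)+}$. The groups $K_{y,t}=1+\fg_{y,t}$ ($t>0$) and $K_{y,t+}=1+\fg_{y,t+}$ ($t\ge0$) are the Moy--Prasad subgroups.

Fix a rational number $D=a/b>0$, in lowest terms, which we call the \emph{level}. When $y_i=iD$ we omit $y$, and we add a superscript $D$ if the level is in doubt. Thus $f\in\fg_{-D}$. For a subgroup $H\subset G$, put $H_t=H\cap(1+\fg_t)$, and similarly $H_{t+}$. We have $K_t=U_tB^-_t$ for $t>0$, and the groups $U_0$ and $U_0^-$ normalize every $K_t$. The group $K_D/K_{D+}$ is central in $K_{0+}/K_{D+}$, and its characters are the $\psi_\xi$ with $\xi\in\fg_{-D}/\fg_{(-D)+}$. Intersecting with $G_n$ gives the same filtration for $G_n$.

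Put $\val_D(\sum c_jX^j)=\min_j(\val c_j-jD)$. A monic $Q\in E[X]$ of degree $n$ is \emph{$D$-integral} if $\val_D(Q)=-nD$. Fix $\vartheta$ with $\vartheta^b=\varpi^{-a}$. For $D$-integral $Q$, let $\bar Q\in\BF_q[T]$ be the reduction of $\vartheta^{-n}Q(\vartheta T)$. The polynomials obtained in this way are exactly the $T^jR(T^b)$ with $R\in\BF_q[Y]$ monic. The characteristic polynomial of $\eta\in\fg_{y,-D}$ is $D$-integral, and its reduction $\bar Q_\eta$ depends only on $\eta+\fg_{y,(-D)+}$.

\begin{lem}\label{lem:strata}
Suppose that a supercuspidal representation $\tau$ of $G$ contains the character $\psi_\eta$ of $K_{y,D}$, where $\eta\in\fg_{y,-D}$. Then $d(\tau)\le D$. If $d(\tau)<D$, then $\bar Q_\eta=T^N$. If $d(\tau)=D$, then $\bar Q_\eta$ is a power of $R(T^b)$ for an irreducible $R$ with $R(0)\ne0$.
\end{lem}
\begin{proof}
This is standard. The first claim is the definition of depth. The representation $\tau$ also contains a character $\psi_\alpha$ of some $K_{y',D}$, where $\alpha=0$ if $d(\tau)<D$, and where $\alpha\in\fg_{y',-D}$ generates a field and has valuation $-D$ if $d(\tau)=D$ \cite[Theorem 8.4.1]{BK}. Since $\tau$ is irreducible, the two characters intertwine. Hence $\eta+\fg_{y,(-D)+}$ and $\alpha+\fg_{y',(-D)+}$ contain conjugate elements, and $\bar Q_\eta=\bar Q_\alpha$. The latter has the stated form by Hensel's lemma.
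\end{proof}

\begin{lem}\label{lem:supp}
Let $\fl\subset\fg_{0+}$ be a lattice in $\fg$. Let $H$ be $G$ or $P$, and let $W$ be a function on $H$ with $W(ugk)=\psi_U(u)\psi_f(k)W(g)$ for $u\in U$, $g\in H$ and $k\in H\cap(1+\fl)$. If $W(h)\ne0$, then $h\xi h^{-1}\in f+\fb$ for some $\xi\in f+\fl^\perp$.
\end{lem}
\begin{proof}
For $X\in\fu\cap h\fl h^{-1}$, computing $W((1+X)h)$ in two ways gives $\psi(\tr fX)=\psi(\tr hfh^{-1}X)$. So $hfh^{-1}-f$ lies in $(\fu\cap h\fl h^{-1})^\perp=\fb+h\fl^\perp h^{-1}$.
\end{proof}

For $\xi\in\fg$, let $\kappa(\xi)$ be the matrix whose $i$-th row is $e_N\xi^{N-i}$. The following properties are immediate.
\begin{itemize}
\item[(K1)] $\kappa(f)=1$ and $\kappa(f+\fb)\subset U$.
\item[(K2)] If $\xi\in\fg_{-D}$ and $t>0$, then $\kappa(\xi)\in\fg_0$ and $\kappa(\xi+\fg_{t-D})\subset\kappa(\xi)+\fg_t$.
\item[(K3)] If $g\in\fg$ satisfies $e_Ng=e_N$ and $g\xi=\xi'g$, then $\kappa(\xi')g=\kappa(\xi)$.
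\end{itemize}

\subsection{Howe vectors}
Let $V=\ind_U^P\psi_U$ (compact induction). It is irreducible under $P$, and we write the action as $p\cdot v$. Every supercuspidal representation $\pi$ of $G$ is realized on $V$, its Kirillov model. The Whittaker function $W^\pi_v(g)=(\pi(g)v)(1)$ has compact support modulo $ZU$ and restricts to $v$ on $P$.

Put
$$J_D=U_{0+}K_D=U_{0+}B^-_D=1+(\fu\cap\fg_{0+})+\fg_D.$$
The function $\psi_f$ is a character of $J_D$. The \emph{Howe vector} $v_D\in V$ is the function supported on $UP_D$ with $v_D(uk)=\psi_U(u)\psi_f(k)$ for $u\in U$, $k\in P_D$. Let $V_D$ be the span of $P_{0+}\cdot v_D$. These objects do not depend on $\pi$.

The positive rational numbers are divided into intervals $(D_0,D_1]$, where $D_0<D_1$ are consecutive elements of $\cD_N$. From the defining inequalities, $J_D$ and $v_D$ depend only on the interval containing $D$, and
\begin{equation}\label{eq:jump}
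J_{D'}=U_0^DK^D_{D+}\quad\text{for all }D'>D\text{ close to }D.
\end{equation}

\begin{lem}\label{lem:VD}
The $\psi_f$-eigenspace of $P_D$ in $V$ is $V_D$, and the $\psi_f$-eigenspace of $P\cap J_D$ is spanned by $v_D$. The representation $V_D$ of $P_{0+}$ is irreducible.
\end{lem}
\begin{proof}
Clearly $V_D$ and $v_D$ lie in these eigenspaces. Suppose that $P_D$ acts on $v$ by $\psi_f$ and that $v(p)\ne0$. Lemma \ref{lem:supp} gives $\xi\in f+\fg_{(-D)+}$ with $p\xi p^{-1}\in f+\fb$. By (K1)--(K3), $p\in U\kappa(\xi)\subset UP_{0+}$. For $p\in P_{0+}$, the restriction of $v$ to $UP_Dp$ is a multiple of $p^{-1}\cdot v_D$. Hence $v\in V_D$.

If all of $P\cap J_D$ acts by $\psi_f$, we can take $\xi\in f+(\fb\cap\fg_{(-D)+})+\fg_0$. Then $\kappa(\xi)\in U_0K_D$, so $v$ is supported on $UP_D$ and is a multiple of $v_D$. Finally, $V_D$ is semisimple and is generated by a one-dimensional eigenspace of a subgroup, so it is irreducible.
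\end{proof}

\begin{prop}\label{prop:howe}
Let $\pi$ be a supercuspidal representation of $G$ with $d(\pi)\le D$. Then $V_D$ is stable under $\pi(K_{0+})$, and $K_D$ acts on it by $\psi_\beta$ for a companion matrix $\beta\in\fg_{-D}$. If $d(\pi)<D$, one can take $\beta=f$.
\end{prop}
\begin{proof}
We let the level vary. Call $D$ \emph{good} if $J_D$ acts on $v_D$ by $\psi_f$. Every large $D$ is good. Indeed, fix $v\in V$ with $v(1)=1$. For large $D$ it is fixed by $B^-_D$, so its projection to the $\psi_f$-eigenspace of $J_D$ is an average over $U_{0+}$ and takes the value $1$ at $1$. This projection is $v_D$ by Lemma \ref{lem:VD}.

Now let $D>0$, and suppose that all $D'>D$ close to $D$ are good. By \eqref{eq:jump}, $v_{D'}$ is fixed by $K_{D+}$ and supported on $UP_{D+}$. Its projection to the $\psi_f$-eigenspace of $P_D$ is therefore fixed by $K_{D+}$ and nonzero at $1$. Since $V_D$ is irreducible under $P_{0+}$, which normalizes $K_{D+}$, all of $V_D$ is fixed by $K_{D+}$. So $V_D$ is the $\psi_f$-eigenspace of $P_D$ in $V^{K_{D+}}$. As $K_D/K_{D+}$ is central in $K_{0+}/K_{D+}$, this space is stable under $K_{0+}$, and by Schur's lemma $K_D$ acts on it by a character $\psi_\beta$. This character agrees with $\psi_f$ on $P_D$. Hence we may take $\beta-f$ supported in the last column, so that $\beta$ is a companion matrix. If $d(\pi)<D$, Lemma \ref{lem:strata} gives $\beta\in f+\fg_{(-D)+}$, and then $D$ is good.

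Goodness depends only on the interval containing $D$. Descending through the intervals, we find that every $D>d(\pi)$ is good. So the preceding paragraph applies to every positive $D\ge d(\pi)$.
\end{proof}

\subsection{The local converse theorem}
By Proposition \ref{prop:U}(1)--(3), the converse theorem of the introduction is the case $\phi_1=\phi_\pi$, $\phi_2=\phi_{\pi_0}$ of the following.

\begin{thm}\label{thm:main}
Let $\phi_1,\phi_2$ be semisimple representations of $W_E$ of the same dimension $N\le2r+1$, with $\det\phi_1=\det\phi_2$. Let $D\in\cD_r$ be non-exceptional with $D\ge d(\phi_1)$. If $\gamma(s,\phi_1\otimes\tau,\psi)=\gamma(s,\phi_2\otimes\tau,\psi)$ for every irreducible $\tau$ with $\dim\tau\le r$ and $d(\tau)\le D$, then $\phi_1\cong\phi_2$.
\end{thm}

In $\S$3.3 we reduce to two supercuspidal representations $\pi_1,\pi_2$ of $G$ of depth at most $D$. Write $W^i_v=W_v^{\pi_i}$, and for $D>0$ consider the condition
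$$\CC(D):\qquad W^1_{v_D}=W^2_{v_D}\ \text{ on }K^D_{0+}.$$
We show in $\S$4.1 that the twists of depth at most $D$ force $\CC(D)$. We show in $\S$4.2 that $\CC(D)$ forces the equality of the gamma factors for all deeper twists. Theorem \ref{thm:JL} then applies.

\section{Preparations for the proof}

\subsection{The functional equation}
Let $1\le n<N$ and $w_n=\left(\begin{smallmatrix}&I_{N-n}\\I_n&\end{smallmatrix}\right)$. For a supercuspidal representation $\pi$ of $G$, $v\in V$ and $g\in G_n$, put
$$\CA v(g)=\int_{\Mat_{(N-n-1)\times n}(E)}v\begin{pmatrix}g&&\\x&I_{N-n-1}&\\&&1\end{pmatrix}dx,\qquad \CB_\pi v(g)=W_v^\pi(w_ng).$$
Both functions lie in $\ind_{U^{(n)}}^{G_n}\psi_U$, and $\CA$ does not depend on $\pi$. Let $\tau$ be an irreducible generic representation of $G_n$, and let $W'$ lie in its Whittaker model $\CW(\tau,\psi_U^{-1})$. After a change of variable, the case $j=N-n-1$ of \cite[Theorem 2.7]{JPSS} reads
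\begin{equation}\label{eq:fe}
\int\CB_\pi v\cdot W'\,|\det|^{s-1+\frac{N-n}2}=\omega_\tau(-1)^{N-1}\gamma(s,\pi\times\tau,\psi)\int\CA v\cdot W'\,|\det|^{s-\frac{N-n}2}.
\end{equation}
Here $\omega_\tau$ is the central character, and the integrals are over $U^{(n)}\backslash G_n$. They are nonzero for some $v$ and $W'$. By \cite[Theorem 3.1]{JPSS}, the gamma factor is the product of the gamma factors of the members of the supercuspidal support of $\tau$.

We also use the following completeness result \cite[Lemma 3.2]{JS}; see \cite[Corollary 2.1]{Chen}. If $\varphi\in\ind_{U^{(n)}}^{G_n}\psi_U$ and $\int\varphi\, W'|\det|^s=0$ for all $\tau$, $W'$ and $s$, then $\varphi=0$.

\begin{lem}\label{lem:B}
Let $\pi_1,\pi_2$ be supercuspidal representations of $G$, write $\CB_i=\CB_{\pi_i}$, and let $v\in V$.
\begin{enumerate}
\item Suppose that a compact open subgroup of $G_n$ acts on $v$ by a character $\mu$. If $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for every irreducible generic $\tau$ containing $\mu^{-1}$, then $\CB_1v=\CB_2v$.
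\item Let $k=\left(\begin{smallmatrix}I_n&\\x&I_{N-n}\end{smallmatrix}\right)$, and suppose that $\pi_2(k)v=c\,\pi_1(k)v$ for a scalar $c$. If $\CA v\ne0$, and if $\CB_1$ and $\CB_2$ agree on $v$ and on $\pi_1(k)v$, then $c=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The integral of $\CB_1v-\CB_2v$ against $W'|\det|^s$ vanishes by \eqref{eq:fe} if $\tau$ contains $\mu^{-1}$. Otherwise it vanishes by integration over the subgroup. Now apply completeness.

(2) Completeness and \eqref{eq:fe} give $\CB_1v(g)\ne0$ for some $g$. We have $w_ngk=uw_ng$ with $u=\left(\begin{smallmatrix}I_{N-n}&xg^{-1}\\&I_n\end{smallmatrix}\right)\in U$. Therefore
$$\psi_U(u)\CB_2v(g)=\CB_2(\pi_2(k)v)(g)=c\,\CB_1(\pi_1(k)v)(g)=c\,\psi_U(u)\CB_1v(g),$$
and $c=1$.
\end{proof}

\subsection{Test vectors}
Identify column vectors with polynomials of degree less than $N$, using the basis $1,X,\dots,X^{N-1}$. Let $Q$ be $D$-integral of degree $n$, with $1\le n<N$. Let $u_Q\in U_0$ be the matrix with columns
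\begin{equation}\label{eq:basis}
1,\ X,\ \dots,\ X^{n-1},\ Q,\ XQ,\ \dots,\ X^{N-n-1}Q.
\end{equation}
Put $v_Q=u_Q^{-1}\cdot v_D$ and $\xi_Q=u_Q^{-1}fu_Q$. The matrix $\xi_Q$ represents multiplication by $X$ on $E[X]/(X^N)$ in the basis \eqref{eq:basis}. So its upper left $n\times n$ block is $\eta_Q$, and its $(i,j)$ entry vanishes for $i\le n<j<N$.

\begin{lem}\label{lem:A}
The function $\CA v_Q$ is supported on $U^{(n)}(K_D\cap G_n)$. There is a constant $c\ne0$ such that $\CA v_Q(uk)=c\,\psi_U(u)\psi_{\eta_Q}(k)$ for $u\in U^{(n)}$ and $k\in K_D\cap G_n$.
\end{lem}
\begin{proof}
The vector $v_Q$ is supported on $UP_D$, is nonzero at $1$, and transforms under $P_D$ by $\psi_{\xi_Q}$. Suppose that the matrix in the definition of $\CA$ equals $uk$, with $u\in U$ and $k\in B_D^-$. Comparing blocks shows that $u\in U^{(n)}$, and that $k$ has the same shape as that matrix, with the same block $x$. So $g\in U^{(n)}(B_D^-\cap G_n)$, and $x$ runs over a lattice independent of $g$. By the shape of $\xi_Q$, the value $\psi_{\xi_Q}(k)$ is $\psi_{\eta_Q}$ of the upper left block of $k$. In particular it does not depend on $x$.
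\end{proof}

\subsection{Reduction to supercuspidal representations}
The use of poles in the next lemma is well known; compare \cite{JNS}.

\begin{lem}\label{lem:red}
Let $D\ge0$ be rational. Let $\phi_1,\phi_2$ be semisimple of the same dimension, at most $2r+1$, with $d(\phi_1)\le D$. Suppose that their gamma factors agree for all irreducible $\tau$ with $\dim\tau\le r$ and $d(\tau)\le D$.
\begin{enumerate}
\item Every such $\tau$ has the same multiplicity in $\phi_1$ and in $\phi_2$.
\item Let $\phi_1',\phi_2'$ be obtained by removing these constituents. If $D\in\cD_r$, then $\phi_1',\phi_2'$ are both zero, or both irreducible of dimension greater than $r$ and depth at most $D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\Delta(\tau)$ be the difference of the two multiplicities. The order of $\gamma(s,\phi_i\otimes\tau^\vee,\psi)$ at $s=0$ is the multiplicity of $\tau$ in $\phi_i$ minus that of $\tau|\cdot|$. Hence $\Delta(\tau)=\Delta(\tau|\cdot|^j)$ for all $j\in\BZ$, and this is zero for large $j$.

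(2) The representation $\phi_1'$ is zero or irreducible of dimension $N'>r$. Assume the latter. At most one constituent of $\phi_2'$ has depth at most $D$, since any such constituent has dimension greater than $r$. Suppose that some constituent has depth greater than $D$. If none has depth less than $D$, take $\tau=1$. Otherwise none has depth $D$, and we take $\tau$ of depth $D$ and dimension at most $r$. In both cases \eqref{eq:sw} gives
$$\sw(\phi_2'\otimes\tau)>N'D\dim\tau\ge\sw(\phi_1'\otimes\tau).$$
By \eqref{eq:mono}, this contradicts the equality of the gamma factors.
\end{proof}

\section{Proof of the local converse theorem}

In this section $\pi_1,\pi_2$ are supercuspidal representations of $G$ with equal central characters and of depth at most $D$. In $\S$4.1 and $\S$4.2 we assume that $D>0$. Let $\rho_i$ be the representation of $K_{0+}$ on $V_D$ obtained from $\pi_i$ by Proposition \ref{prop:howe}. The two representations agree on $Z_{0+}$, on $P_{0+}$ and on $K_{D+}$.

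\subsection{Twists of depth at most $D$}

\begin{lem}\label{lem:nu}
Let $t>0$, and suppose that $\rho_1=\rho_2$ on $K_{t+}$. Then $\rho_2=\nu\rho_1$ on $K_t$ for a character $\nu$ of $K_t/Z_tP_tK_{t+}$.
\end{lem}
\begin{proof}
The operator $\rho_2(k)\rho_1(k)^{-1}$ depends only on the class of $k$ in $K_t/K_{t+}$. Conjugation by $P_{0+}$ fixes that class, so the operator commutes with $P_{0+}$. By Lemma \ref{lem:VD} it is a scalar $\nu(k)$, and the rest follows.
\end{proof}

\begin{prop}\label{prop:shallow}
Let $r<N\le2r+1$, and let $D\in\cD_r$ be non-exceptional. Suppose that the gamma factors of $\pi_1$ and $\pi_2$ agree for all supercuspidal $\tau$ of $G_n$ with $n\le r$ and $d(\tau)\le D$. Then $\rho_1=\rho_2$. In particular, $\CC(D)$ holds.
\end{prop}
\begin{proof}
The filtration has finitely many jumps $t$ in $(0,D]$. By descending induction, it suffices to show that the character $\nu$ of Lemma \ref{lem:nu} is trivial. Write $\nu=\psi_\xi$ with $\xi\in\fg_{-t}$. Since $\nu$ is trivial on $P_t$ and on $Z_t$, we may assume that $\xi$ is supported in the last column and that $\xi_{NN}=0$. That column is a polynomial $S$ with
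$$\deg S\le N-2,\qquad\val_D(S)\ge\lambda:=-t-(N-1)D.$$
Suppose that $\nu\ne1$, so that $\val_D(S)=\lambda$. Scale $S(\vartheta T)$ so that the least valuation of its coefficients is $0$, and let $\bar S\ne0$ be its reduction.

We claim that $\bar Q$ divides $\bar S$ for every $D$-integral $Q$ of degree $n$ with $1\le n\le r$. The space $u_Q^{-1}\cdot V_D$ is stable under both actions of $K_{0+}$. As $\xi u_Q=\xi$, on this space we have
$$\pi_2(k)=\psi_{u_Q^{-1}\xi}(k)\,\pi_1(k),\qquad k\in K_t.$$
The space is fixed by $K_{D+}\cap G_n$. An irreducible representation of $G_n$ with a nonzero vector fixed by this group has depth at most $D$, and so has its supercuspidal support \cite[Theorem 5.2]{MP}. By multiplicativity and Lemma \ref{lem:B}(1), $\CB_1=\CB_2$ on $u_Q^{-1}\cdot V_D$.

By Lemma \ref{lem:A}, $\CA v_Q\ne0$. Lemma \ref{lem:B}(2) now shows that $\psi_{u_Q^{-1}\xi}(k)=1$ for all $k=1+x\be_{Ni}\in K_t$ with $i\le n$. That is,
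$$\val\,(u_Q^{-1}\xi)_{iN}>-t-(N-i)D,\qquad 1\le i\le n.$$
By \eqref{eq:basis}, these entries are the coefficients of the remainder of $S$ on division by $Q$. So the remainder has $\val_D>\lambda$, and the claim follows from Gauss's lemma.

Write $D=a/b$ in lowest terms and $h=\lfloor r/b\rfloor$. If $b\mid r$, then $\bar S$ is divisible by $T^r$ and by $T^r-1$. If $b\nmid r$, then $q>2$ or $h\ge2$, because $D$ is non-exceptional. Put $R_1=(Y-1)^h$. Let $R_2=(Y-c)^h$ with $c\in\BF_q\setminus\{0,1\}$ if $q>2$, and let $R_2$ be monic irreducible of degree $h$ if $q=2$. Then $\bar S$ is divisible by the pairwise coprime polynomials $T^r$, $R_1(T^b)$ and $R_2(T^b)$, whose degrees add up to $r+2hb>2r$. In both cases $\deg\bar S\ge2r\ge N-1$, a contradiction.
\end{proof}

\subsection{Twists of depth greater than $D$}

\begin{lem}\label{lem:up}
The condition $\CC(D)$ implies $\CC(D')$ for every $D'\ge D$.
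\end{lem}
\begin{proof}
Since $K_{0+}=U_{0+}B^-_{0+}$, the condition can be tested on $B^-_{0+}$, and this group shrinks as the level grows. This proves the lemma when $D$ and $D'$ lie in the same interval, for then $v_D=v_{D'}$. It remains to treat $D'>D$ close to $D$. By \eqref{eq:jump} and Lemma \ref{lem:VD}, we have $v_{D'}=\int_{U_0^D}\psi_U(u)^{-1}u\cdot v_D\,du$, for the measure of total mass $1$. Hence
$$W^i_{v_{D'}}(k)=\int_{U_0^D}W^i_{v_D}(u^{-1}ku)\,du.$$
This is independent of $i$ for $k\in K^D_{0+}$, and $K^D_{0+}$ contains $B^-\cap K^{D'}_{0+}$.
\end{proof}

\begin{prop}\label{prop:deep}
If $\CC(D)$ holds, then $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for every supercuspidal $\tau$ of $G_n$ with $n<N$ and $d(\tau)>D$.
\end{prop}
\begin{proof}
We work at the level $D'=d(\tau)$. For $D''<D'$ close to $D'$, we have $v_{D''}=v_{D'}$ and $K_{0+}^{D''}=U_0^-K_{0+}$. So Lemma \ref{lem:up} and the equality of the central characters give
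\begin{equation}\label{eq:agree}
W^1_{v_{D'}}=W^2_{v_{D'}}\quad\text{on }UZU_0^-K_{0+}.
\end{equation}
Apply Proposition \ref{prop:howe} to $\tau$ and $\psi^{-1}$. We obtain a $D'$-integral $Q$ of degree $n$, and $W'\in\CW(\tau,\psi_U^{-1})$ with $W'(1)=1$ on which $K_{D'}\cap G_n$ acts by $\psi_{\eta_Q}^{-1}$. By Lemma \ref{lem:strata}, $\val Q(0)=-nD'$. By Lemma \ref{lem:A}, the integral on the right of \eqref{eq:fe} is nonzero for $v_Q$ and $W'$. It therefore suffices to show that $\CB_1v_Q=\CB_2v_Q$.

We have $\CB_iv_Q(g)=W^i_{v_{D'}}(h)$ with $h=w_ngu_Q^{-1}$. Suppose that this is nonzero for some $i$. Since $d(\pi_i)<D'$, the group $K_{D'}$ acts on $v_{D'}$ by $\psi_f$. By Lemma \ref{lem:supp}, there is $\xi\in f+\fg_{(-D')+}$ with $\xi'=h\xi h^{-1}\in f+\fb$.

Let $Q'$ be the characteristic polynomial of the lower right $n\times n$ block of $\xi'$. This block is conjugate to the upper left block of $u_Q^{-1}\xi u_Q\in\xi_Q+\fg_{(-D')+}$, so $\val_{D'}(Q'-Q)>-nD'$. Also $Q(0)^{-1}Q(f)\in U_0^-$. It follows that
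$$Q'(\xi)\in Q(f)+\fg_{(-nD')+}\subset ZU_0^-K_{0+}.$$
Since $\xi'\in f+\fb$, the row $e_N\xi'^{\,j}$ is supported in the last $n$ coordinates for $j<n$. For $j=n$ it has one further nonzero entry, equal to $1$, in position $N-n$. The Cayley--Hamilton theorem for the block thus gives $e_NQ'(\xi')=e_{N-n}$. Hence $e_NhQ'(\xi)=e_{N-n}h=e_N$, and (K3) gives
$$\kappa(\xi')\,h\,Q'(\xi)=\kappa(\xi).$$
Here $\kappa(\xi')\in U$ and $\kappa(\xi)\in K_{0+}$. So $h\in UZU_0^-K_{0+}$, and \eqref{eq:agree} applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Lemma \ref{lem:red}, we may assume that $\phi_1,\phi_2$ correspond to supercuspidal representations $\pi_1,\pi_2$ of depth at most $D$, and that $r<N\le2r+1$. If $D>0$, Propositions \ref{prop:shallow} and \ref{prop:deep} show that their gamma factors agree for all supercuspidal $\tau$ of $G_n$ with $n\le r$.

If $D=0$, take a level $\epsilon$ with $0<\epsilon<1/N$. Then $K^\epsilon_{0+}=J_\epsilon$, so $\CC(\epsilon)$ holds by Proposition \ref{prop:howe}. Every $\tau$ of rank less than $N$ and positive depth has depth greater than $\epsilon$, so Proposition \ref{prop:deep} gives the same conclusion. In both cases $\pi_1\cong\pi_2$ by Theorem \ref{thm:JL}.
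\end{proof}

\section{Sharpness of the bounds}

\subsection{Examples for $\GL_N$}
Let $d=m/M$ be in lowest terms, with $m\ge3$ odd and $M\ge3$. Choose $c\in E$ with $\val c=-m$, and $\alpha$ with $\alpha^M=c$. We consider two cases.
\begin{itemize}
\item[(I)] $N=M$ and $\zeta=1$.
\item[(II)] $q=2$, $d=5/3$, $N=9$, and $\zeta$ is a primitive seventh root of unity.
\end{itemize}
Put $\beta=\zeta\alpha$ and $L=E(\alpha,\zeta)$. Then $L=E(\beta)$ has degree $N$ and ramification index $M$, and
\begin{equation}\label{eq:gauss}
\val Q(\beta)=\val_d(Q)\quad\text{for }\deg Q<N.
\end{equation}
Identify $L$ with the column vectors by means of the basis $1,\beta,\dots,\beta^{N-1}$. Then $L\subset\fg$, and $\beta$ is a companion matrix. We work at level $d$. By \eqref{eq:gauss}, $\fg_t$ consists of the endomorphisms of $L$ which raise valuations by at least $t$. So $L^\times$ normalizes the filtration. Write $U_L^j=1+\fp_L^j$. Since $m$ is odd, $K_{d/2}=K_{(d/2)+}$, and $L^\times\cap K_{d/2}=U_L^{(m+1)/2}\subset U_L^2$.

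Let $\chi$ be a character of $L^\times$ which agrees with $\psi_\beta$ on $L^\times\cap K_{d/2}$. Define a character of $\bJ=L^\times K_{d/2}$ by $\Lambda_\chi(zk)=\chi(z)\psi_\beta(k)$. The element $\beta$ is minimal over $E$. So $\pi_\chi=\ind_\bJ^G\Lambda_\chi$ is supercuspidal of depth $d$, and distinct $\chi$ give non-isomorphic representations \cite{Ca,BK}.

The next proposition replaces, for all $p$, the tame calculation of \cite{A} and \cite[$\S$2]{AS}.

\begin{prop}\label{prop:twist}
Let $\nu$ be a character of $L^\times/E^\times U_L^2$, and let $\tau$ be a supercuspidal representation of $G_n$ with $n<N$. If $\nu(Q(\beta))=1$ for every monic $Q$ of degree $n$, then
$$\gamma(s,\pi_\chi\times\tau,\psi)=\gamma(s,\pi_{\chi\nu}\times\tau,\psi).$$
If $d(\tau)\le d$, it suffices that $\nu(Q(\beta))=1$ for the $d$-integral $Q$ of degree $n$.
\end{prop}
\begin{proof}
For $z=\sum_ic_i\beta^{N-i}$ we have
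\begin{equation}\label{eq:row}
e_Nz=(c_1,\dots,c_N)\,\kappa(\beta),\qquad\kappa(\beta)\in U_0.
\end{equation}
So $z\mapsto e_Nz$ is injective on $L$ and maps $L\cap\fg_t$ onto $e_N\fg_t$. It follows that $\bJ=L^\times P_{d/2}$ and $P\cap\bJ=P_{d/2}$. In particular $\Lambda_\chi=\psi_U$ on $U\cap\bJ=U_{d/2}$. By Frobenius reciprocity, the function $W_\chi$ supported on $U\bJ$ with $W_\chi(uj)=\psi_U(u)\Lambda_\chi(j)$ is a Whittaker function of $\pi_\chi$. Its restriction $v$ to $P$ is supported on $UP_{d/2}$ and does not depend on $\chi$. Since $V$ is irreducible, we can choose $p\in P$ and $W'$ so that the integral on the right of \eqref{eq:fe} is nonzero for $p\cdot v$.

The integral on the left involves $W_\chi(h)$ for $h=w_ngp$. If $h\in U\bJ$, write $h=uz^{-1}k$ with $u\in U$, $z\in L^\times$ and $k\in P_{d/2}$. Then $e_Nz=e_Nh^{-1}u=e_{N-n}u$. By \eqref{eq:row}, $z=Q(\beta)$ for a monic $Q$ of degree $n$. Hence $W_{\chi\nu}(h)=\nu(Q(\beta))^{-1}W_\chi(h)$, which proves the first claim.

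Suppose that $d(\tau)\le d$. The function $\CA(p\cdot v)$ is supported where $\val\det(gp)=0$. By \eqref{eq:sw} and \eqref{eq:mono}, each of the two gamma factors is a multiple of $q^{-ls}$ for some $l\le nNd$. Comparing powers of $q^{-s}$ in \eqref{eq:fe}, we may restrict both integrals on the left to those $g$ with $\val\det(gp)\le nNd$. For such $g$ we have $\val z\ge-nd$, so $Q$ is $d$-integral by \eqref{eq:gauss}.
\end{proof}

Let $C\subset L^\times$ be the subgroup generated by $E^\times$, $\alpha$, $\zeta$ and $U_L^2$. Since $\alpha^M\in E$, we have $L^\times/C\cong U_L^1/U_L^2$.

\begin{prop}\label{prop:ex}
In case {\rm(I)}, let $b$ be the least positive integer with $mb\equiv1\pmod N$, and let $\nu$ be any character of $L^\times/C$. The gamma factors of $\pi_\chi$ and $\pi_{\chi\nu}$ agree for a supercuspidal $\tau$ of $G_n$ if $n<\min\{b,N-b\}$, and also if $n<b$ and $d(\tau)\le d$.

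In case {\rm(II)}, there is a character $\nu\ne1$ of $L^\times/C$ such that they agree if $n\le4$ and $d(\tau)\le d$.
\end{prop}
\begin{proof}
Let $Q$ be monic of degree $n$. In case (I), the nonzero terms of $Q(\beta)$ have distinct valuations, and the term of least valuation lies in $C$. The ratio of any other term to this one is an element $c'\beta^{-j}\in\fp_L$ with $c'\in E^\times$ and $0<|j|\le n$. Moreover $j>0$ if $Q$ is $d$-integral. As $N\val(c'\beta^{-j})\equiv jm\pmod N$, the ratio lies in $\fp_L^2$ unless $j\equiv b\pmod N$. In the stated ranges we get $Q(\beta)\in C$, and Proposition \ref{prop:twist} applies.

In case (II), let $Q$ be $d$-integral and write $\beta^{-n}Q(\beta)=1+\sum_{j\le4}a_j\beta^{-j}$. For a nonzero term, $3\val(a_j\beta^{-j})$ is nonnegative and congruent to $2j$ modulo $3$. So the terms with $j=1,4$ lie in $\fp_L^2$. Since $q=2$, modulo $\fp_L^2$ the term with $j=3$ is $0$ or $\zeta^{-3}$, and the term with $j=2$ is $0$ or a fixed uniformizer $\varpi_L$. Now $1+\zeta^{-3}$ is congruent to a power of $\zeta$ modulo $2$, so it lies in $C$. Thus the images of the $Q(\beta)$ lie in the subgroup generated by $1+\varpi_L$ and $1+\zeta^{-3}+\varpi_L$. This is a proper subgroup of $L^\times/C\cong(\BZ/2)^3$, and we take $\nu\ne1$ trivial on it.
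\end{proof}

\subsection{Examples for $\RU_{2r+1}$}

\begin{lem}\label{lem:csd}
If $M$ is odd, one can choose $c$, $\chi$ and $\nu\ne1$ in Proposition $\ref{prop:ex}$ so that the parameters of $\pi_\chi$ and $\pi_{\chi\nu}$ are conjugate-orthogonal.
\end{lem}
\begin{proof}
Write $\psi(x)=\psi_0(\tr_{E/F}(\delta x))$, where $\delta\in E^\times$ and $\psi_0$ is trivial on $\fp_F$ but not on $\fo_F$. We first choose $c$ of valuation $-m$ so that $\delta^Mc$ has trace zero. If $E/F$ is unramified, there are trace zero elements of every valuation. If $E/F$ is ramified with different $\fp^\ell$, their valuations are the integers congruent to $\ell$ modulo $2$, and $\val\delta=1-\ell$. Since $M$ and $m$ are odd, $M(1-\ell)-m$ is such an integer.

The conjugation of $E/F$ now extends to an involution $\iota$ of $L$ with $\iota(\zeta)=\zeta$ and $\iota(\delta\alpha)=-\delta\alpha$. Let $L_0$ be its fixed field. For $x\in L_0$ we have $\tr_{L/F}(\delta\beta x)=0$. So $\psi_\beta$ is trivial on $L_0^\times\cap K_{d/2}$, and we can choose $\chi$ trivial on $L_0^\times$.

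The group $L_0^\times$ is generated by $F^\times$, $\zeta$, an element of $E^\times\alpha$, and $1+\fp_{L_0}$. Its image in $L^\times/C\cong\fp_L/\fp_L^2$ is therefore the image of $\fp_{L_0}$. This is a proper subgroup, and it is trivial when $E/F$ is ramified, as it is in case (II). So we can also choose $\nu\ne1$ trivial on $L_0^\times$.

The automorphism $g\mapsto\iota g\iota^{-1}$ of $G=\mathrm{Aut}_E(L)$ is Galois conjugation followed by an inner automorphism. It preserves $L^\times$ and $K_{d/2}$, and it carries $\Lambda_\chi$ to $\Lambda_\chi^{-1}$. Thus $\pi_\chi$ is conjugate self-dual. Its parameter is irreducible of odd dimension, so it has the same sign as its determinant. The determinant $\chi|_{E^\times}$ is trivial on $F^\times$, so this sign is $+1$; see \cite[$\S$3]{GGP}. The same argument applies to $\chi\nu$.
\end{proof}

\begin{proof}[Proof of the sharpness theorem]
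For (1) and (3), apply Lemma \ref{lem:csd} and Proposition \ref{prop:U} to the examples of Proposition \ref{prop:ex}. For (1) we use case (I) with $N=2r+1$, where $b=r+1$ and $N-b=r$. For (3) we use case (II). The central characters agree because $\nu$ is trivial on $E^\times$.

For (2), choose an irreducible $\sigma$ with bounded image, depth $d$ and dimension $n_0\le r$, and let $\sigma^*$ be its conjugate dual. For a unitary unramified character $\mu$, consider the conjugate-orthogonal representation
$$\phi_\mu=\sigma\mu\oplus\sigma^*\mu^{-1}\oplus1^{\oplus(2r+1-2n_0)}.$$
Its determinant does not depend on $\mu$. If $d(\tau)\ne d$, then $\sw(\sigma\otimes\tau)=\sw(\sigma^*\otimes\tau)$ by \eqref{eq:sw}. By \eqref{eq:mono}, the contributions of $\mu$ and $\mu^{-1}$ to $\gamma(s,\phi_\mu\otimes\tau,\psi)$ cancel. The $\phi_\mu$ are not all isomorphic, and Proposition \ref{prop:U} finishes the proof.
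\end{proof}

\section{Depths which need no rounding}

The examples of case (I) defeat the twists of rank at most $r$ and depth at most $d$ when $b>r$. We now show that, for large $q$, there are no such examples when $b\le r$.

\begin{thm}\label{thm:noround}
Let $d=m/M$ be in lowest terms with $r<M\le2r+1$, and let $b$ be the least positive integer with $mb\equiv1\pmod M$. Suppose that $b\le r$ and $q\ge M!$. Then Theorem $\ref{thm:main}$, and the converse theorem for $\RU_{2r+1}$, hold with $D=d$ whenever both representations have depth $d$.
\end{thm}

Write $mb=aM+1$. In the rest of this section, $D$ denotes $a/b=d-\frac1{Mb}$. When $a\ge1$, call a $D$-integral polynomial $Q$ \emph{split} if
$$\bar Q=T^{n_0}\prod_j(T^b-c_j),\qquad n_0\le b,\quad c_j\in\BF_q^\times\text{ distinct}.$$

\begin{lem}\label{lem:split}
Let $Q$ be split of degree $n$. If an irreducible representation $\tau$ of $G_n$ contains the character $\psi_{\eta_Q}^{-1}$ of $K^D_D\cap G_n$, then every member of its supercuspidal support has rank at most $b$ and depth at most $D$.
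\end{lem}
\begin{proof}
Embed $\tau$ in a representation induced from a supercuspidal representation $\bigotimes_j\tau_j$ of a standard Levi subgroup. An eigenvector for the given character is nonzero at some $g\in G_n$. After multiplying $g$ on the left by an element of $U^{(n)}$, we may assume that $g(K_D^D\cap G_n)g^{-1}=K_{y,D}$ for some $y\in\BQ^n$. Put $\eta=g\eta_Qg^{-1}$. The character $\psi_\eta$ must be trivial on the intersection of $K_{y,D}$ with the unipotent radical, so $\eta$ is block triangular modulo $\fg_{y,(-D)+}$. Moreover $\tau_j$ contains $\psi_{\eta_j}^{-1}$, where $\eta_j$ is the $j$-th diagonal block. Since $\bar Q_{\eta_j}$ divides $\bar Q$, the result follows from Lemma \ref{lem:strata}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:noround}$]
A constituent of depth $d$ has dimension $M$, and the other constituents have dimension at most $r$. By Lemma \ref{lem:red}(1), we may assume that we have supercuspidal representations $\pi_1,\pi_2$ of $G$ of depth $d$, with $N=M$. We work at level $d$. By Proposition \ref{prop:deep} and Theorem \ref{thm:JL}, it suffices to show that $\rho_1=\rho_2$. As before, we must show that the character $\nu$ of Lemma \ref{lem:nu} is trivial at each jump $t=i/N$, $1\le i\le m$.

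Let $n\equiv ib\pmod N$ with $1\le n\le N$. The group $K_t/P_tK_{t+}$ is represented by the elements
$$k=1+x\be_{Nn},\qquad\val x\ge t+(N-n)d.$$
If $n=N$, then $\nu=1$ because $\nu$ is trivial on $Z_t$. If $n\le b$, then $\CB_1=\CB_2$ on $V_d$ as in the proof of Proposition \ref{prop:shallow}, and Lemma \ref{lem:B}(2) with $v=v_d$ gives $\nu=1$. So assume that $b<n<N$. Then $a\ge1$, since $a=0$ would give $m=b=i=n=1$.

Put $K'=K_D^D\cap G_n$. Since $D>(N-1)(d-D)$, we have $K'\subset P^d_{0+}$. For a $D$-integral $Q$ of degree $n$, put
$$v=\int_{K'}\psi_{\eta_Q}(g)^{-1}\,g\cdot v_d\,dg\in V_d.$$
Then $\CA v(1)=\int_{K'}\psi_{\eta_Q}^{-1}\,\CA v_d$. Apply Lemma \ref{lem:A} at level $d$ to the polynomial $X^n$, and note that $B^-\cap K_d^d\subset K^D_{D+}$. This shows that the integrand is a nonzero constant on its support. Hence $\CA v\ne0$.

We next find how $K'$ acts on $\pi_1(k)v$. For $g\in K'$ we have $gk=kk'g$, with $k'=1+x\be_{Nn}(g^{-1}-1)$. For $j\le n$, the $(N,j)$ entry of $k'$ has valuation at least
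$$t+(N-n)d+(n-j+1)D=d+(N-j)d+\frac{ib-n+j-1}{Nb}.$$
As $n\le ib$, we get $k'\in K_d$, and only the entry with $j=1$ matters modulo $K_{d+}$. Let $\beta$ be the companion matrix attached to $\pi_1$ by Proposition \ref{prop:howe}, and put $c=\beta_{1N}$. By Lemma \ref{lem:strata}, $\val c=-m$. Then $\pi_1(k')$ acts on $V_d$ by $\psi(cx(g^{-1}-1)_{n1})$. So $K'$ acts on $\pi_1(k)v$ by $\psi_{\eta_{Q+cx}}$, where
$$\val(cx)\ge-nD+\frac{ib-n}{Nb}.$$
Lemmas \ref{lem:split} and \ref{lem:B} now show that $\nu(k)=1$ whenever there is a $Q$ such that $Q$ and $Q+cx$ are both split.

If $n<ib$, then $Q$ and $Q+cx$ have the same reduction, and split polynomials of degree $n$ exist because $q>n$. So $\nu=1$.

If $n=ib$, consider the monic polynomials $R$ of degree $i$ with $i$ distinct roots in $\BF_q$. Each $R(T^b)$ is the reduction of a split polynomial. Since $q\ge(i+1)!$, their number satisfies
$$\binom qi\ge q^{i-1}\,\frac{q-\binom i2}{i!}>q^{i-1}.$$
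So two of them differ by a nonzero constant $\epsilon$. Scaling the roots, we obtain pairs which differ by $\epsilon z^i$, for every $z\in\BF_q^\times$. Thus $\nu(k)=1$ whenever $\varpi^{ai}cx$ reduces to some $\epsilon z^i$. The $i$-th powers additively generate a subfield of $\BF_q$ with at least $1+(q-1)/i>\sqrt q$ elements, hence all of $\BF_q$. So again $\nu=1$.
\end{proof}

\begin{proof}[Proof of the theorem on the Luo--Stevens conjecture]
Put $r=\lfloor N/2\rfloor$. The last assertion is Theorem \ref{thm:main}. If $M<N$, then $d\in\cD_r$, and $d$ is exceptional only if $q=2$ and $N=3M>3$. With case (II) of Proposition \ref{prop:ex}, this proves (1).

Let $M=N$. If $b>N/2$ and $m$ is odd, then $m\ge3$ and $N\ge3$, and case (I) of Proposition \ref{prop:ex} gives a counterexample. If $b\le N/2$ and $q\ge N!$, the trivial twist shows that the two representations have the same depth, and Theorem \ref{thm:noround} applies.
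\end{proof}

\end{document}
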